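\documentclass[12pt]{article}
\usepackage{amsmath}
\def\Title#1{\begin{center} {\Large {\bf #1} } \end{center}}

\begin{document}

\Title{The $\Lambda$--$\Sigma^0$ transition moment and the strangeness of strongly magnetized nuclear matter}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The fields inside magnetars may be strong enough for the anomalous magnetic moments (AMM) of the baryons to alter the composition of dense matter. Broderick, Prakash and Lattimer included the AMM in relativistic mean field (MF) theory and found that they suppress hyperons~\cite{bpl1,bpl2}. At $B=3.3\times10^{19}$ G, Coelho, Chiapparini and Bracco reported instead a gain of strangeness at medium and high densities, together with more protons and electrons~\cite{ccb}. Recent calculations near $10^{18}$ G find small changes whose sign depends on the species~\cite{german}.

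These studies are numerical, and they take the magnetic moment to be diagonal in the baryon species. However, the $\Lambda$ and the $\Sigma^0$ are connected by a transition moment $|\kappa_T|=(1.61\pm0.08)\mu_N$~\cite{pdg}, which is 2.6 times the moment of the $\Lambda$. It is absent from Refs.~\cite{ccb,german}, while in Ref.~\cite{bpl2} its value is used as the diagonal moment of the $\Sigma^0$.

The mixing itself is well known. Strong-interaction mixing has been studied in hypernuclei and in MF matter~\cite{mixing}. Magnetic mixing has been studied in lattice QCD by Parre\~no et al.~\cite{parreno}, who also asked whether a field could stabilize strange matter and found this unlikely. Coupled Dirac equations of the same kind describe neutrinos with transition moments~\cite{neutrino}. We know of no calculation of $\beta$-equilibrated MF matter that includes $\kappa_T$.

Here we solve the mixed $\Lambda$--$\Sigma^0$ Fermi gas at $T=0$ to all orders in $B$. We prove, without fixing the values of the couplings, that $\kappa_T$ can only enlarge the range of densities in which matter is strange. For the field and couplings of Ref.~\cite{ccb} it reverses the sign of the AMM effect on the hyperon threshold: diagonal moments raise the threshold by 9\%, and the complete moments lower it by 7\%.

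We take the model of Ref.~\cite{ccb}, with $\vec B$ along $z$, and promote the Pauli coupling to a matrix,
\begin{equation}
{\cal L}_{\rm AMM}=-\frac12\sum_{b,b'}\kappa_{bb'}\,\bar\psi_b\,\sigma_{\mu\nu}F^{\mu\nu}\psi_{b'} .
\end{equation}
The only off-diagonal element within the octet is $\kappa_{\Lambda\Sigma^0}=\kappa_T$. In units of $\mu_N$, the diagonal elements for $p,n,\Lambda,\Sigma^+,\Sigma^-,\Xi^0,\Xi^-$ are $1.79$, $-1.91$, $-0.61$, $1.67$, $-0.38$, $-1.25$, $0.06$~\cite{bpl2}. Isospin symmetry gives $\kappa_{\Sigma^0}=0.65\,\mu_N$~\cite{german}.

Let $S=g_{\sigma N}\sigma$, $C_i=(g_{iN}/m_i)^2$, $\chi_{ib}=g_{ib}/g_{iN}$ and $m_b^*=m_b-\chi_{\sigma b}S$. We assume $\chi_{\omega\Lambda}=\chi_{\omega\Sigma}$, as in Refs.~\cite{bpl2,ccb}. The $\Lambda$ and $\Sigma^0$ then feel the same vector potential and form a single gas, which we call $Y$. The energy density is
\begin{equation}
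\varepsilon=\frac{S^2}{2C_\sigma}+\frac{bm_N}{3}S^3+\frac c4S^4+\frac{W^2}{2C_\omega}+\frac{R^2}{2C_\rho}+\sum_{i\neq Y}\varepsilon_i+\varepsilon_Y ,
\label{eps}
\end{equation}
where $W=C_\omega\sum_b\chi_{\omega b}\rho_b$, $R=C_\rho\sum_b\chi_{\rho b}I_{3b}\rho_b$, and $\varepsilon_i$ is the energy of the filled Fermi sea of baryon or lepton $i$. Only $\varepsilon_Y$ depends on $\kappa_T$.

A ground state minimizes Eq.~(\ref{eps}) over the densities and over $0\le S\le m_N-|\kappa_n|B$, at fixed baryon density $\rho$ and zero electric charge. Stationarity gives $\beta$-equilibrium and the scalar field equation,
\begin{gather}
\mu_b^*+\chi_{\omega b}W+\chi_{\rho b}I_{3b}R=\mu_n-q_b\mu_e,\qquad \mu_\mu=\mu_e,\label{beta}\\
\frac{S}{C_\sigma}+bm_NS^2+cS^3=\sum_{b\ne Y}\chi_{\sigma b}\,n_{s,b}+\frac{\partial P_Y}{\partial S},\label{scalar}
\end{gather}
with $q_b$ in units of $e$ and $P_Y(\mu_Y^*,S)$ the pressure of the $Y$ gas.

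The densities of the unmixed species are known~\cite{bpl1}. For a neutral baryon, put $M_s=m_b^*+s\kappa_bB$ and $k_s^2=\mu_b^{*2}-M_s^2$. Summing over the occupied spins $s=\pm1$,
\begin{align}
\rho_b&=\frac1{2\pi^2}\sum_s\left[\frac{k_s^3}{3}-\frac{s\kappa_bB}{2}\left(\mu_b^{*2}\arccos\frac{M_s}{\mu_b^*}-M_sk_s\right)\right],\label{neutral}\\
n_{s,b}&=\frac{m_b^*}{4\pi^2}\sum_s\left[k_s\mu_b^*-M_s^2\ln\frac{\mu_b^*+k_s}{M_s}\right].
\end{align}
The general results below hold for any number of Landau levels. Our examples need only the lowest, which has one spin state. There $M_b=m_b^*-q_b\kappa_bB$, $k_b^2=\mu_b^{*2}-M_b^2$ and
\begin{equation}
\rho_b=\frac{eB}{2\pi^2}k_b,\qquad n_{s,b}=\frac{eB}{2\pi^2}M_b\ln\frac{\mu_b^*+k_b}{M_b}.
\label{lll}
\end{equation}
The lepton densities have the same form, with $\kappa=0$.

\section{Results}

We first solve the $Y$ gas. Write $t=|\kappa_T|B$ and $\Delta=m_\Sigma^*-m_\Lambda^*$. Apart from the common vector potential, the Hamiltonian is
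\begin{equation}
H=\vec\alpha\cdot\vec k+\beta(m-\Sigma_zK),\quad
m=\begin{pmatrix}m_\Lambda^*&0\\0&m_\Sigma^*\end{pmatrix},\quad
K=\begin{pmatrix}\kappa_\Lambda B&t\\t&\kappa_{\Sigma^0}B\end{pmatrix}.
\end{equation}
We assume, over the allowed range of $S$, that
\begin{equation}
\min(m_\Lambda^*,m_\Sigma^*)-\|K\|>\tfrac12\left(|\Delta|+|{\rm tr}\,K|\right),
\label{cond}
\end{equation}
where $\|K\|=1.75\,\mu_NB$ is the largest modulus of an eigenvalue of $K$. For the couplings of Ref.~\cite{ccb} this holds for all $0\le S\le m_N$ when $B<7\times10^{19}$ G. In particular, $m\pm K$ are positive definite.

The matrix $\alpha_z$ anticommutes with $H_\perp=H-\alpha_zk_z$. The particle energies are therefore $(k_z^2+M^2)^{1/2}$, with $M$ a positive eigenvalue of $H_\perp$. The matrix $\beta\Sigma_z$ commutes with $H_\perp$. In its sector $\tau=\pm1$, after a change of phase,
\begin{equation}
H_\perp-M=\begin{pmatrix}-A_-&k_\perp\\k_\perp&-A_+\end{pmatrix},\qquad A_\pm=M+\tau K\pm m .
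\end{equation}

Thermodynamics requires only the number of levels below a given $M\ge0$. Since $A_+>0$, block elimination shows that $H_\perp-M$ has two negative eigenvalues, plus as many as $k_\perp^2A_+^{-1}-A_-$ has. The latter matrix is congruent to $k_\perp^2-A_+^{1/2}A_-A_+^{1/2}$, and it is positive definite at $M=0$. Hence the number of levels in $(0,M)$ equals the number of eigenvalues of $A_+A_-$ that exceed $k_\perp^2$.

These eigenvalues are real, and they follow from the trace and determinant of $A_+A_-$:
\begin{equation}
\lambda_{\tau,\pm}(M)=\frac{X+Z}{2}+t^2\pm\sqrt{\frac{(X-Z)^2}{4}+t^2\,\Gamma},
\label{lambda}
\end{equation}
where
\begin{gather}
X=(M+\tau\kappa_\Lambda B)^2-m_\Lambda^{*2},\qquad Z=(M+\tau\kappa_{\Sigma^0}B)^2-m_\Sigma^{*2},\nonumber\\
\Gamma=(2M+\tau\,{\rm tr}\,K)^2-\Delta^2 .
\end{gather}
Each positive $\lambda$ contributes a disk of area $\pi\lambda$ in the $k_\perp$ plane. With $Q(M)=\sum_{\tau,\pm}\max(\lambda_{\tau,\pm},0)$, the exact density and pressure at $\mu_Y^*=\mu$ are
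\begin{equation}
\rho_Y=\frac1{4\pi^2}\int_0^\mu\frac{Q(M)\,M\,dM}{\sqrt{\mu^2-M^2}},\qquad
P_Y=\frac1{4\pi^2}\int_0^\mu Q(M)\,M\,{\rm arccosh}\frac{\mu}{M}\,dM .
\label{exact}
\end{equation}
At $t=0$, $\rho_Y$ is the sum of two terms of the form (\ref{neutral}).

By the same congruence, sector $\tau$ contributes only when $A_-$ has a positive eigenvalue, that is, when $M$ exceeds the lower eigenvalue of $m-\tau K$. For $\Delta>0.12\,\mu_NB$ the lowest edge belongs to $\tau=-1$. It lies at $M_0=m_\Lambda^*-D$, with
\begin{equation}
D=\sqrt{\tfrac14\left[\Delta+(\kappa_{\Sigma^0}-\kappa_\Lambda)B\right]^2+t^2}-\tfrac12\left[\Delta+(\kappa_{\Sigma^0}+\kappa_\Lambda)B\right].
\label{depth}
\end{equation}
The diagonal treatment has $D=|\kappa_\Lambda|B$.

We now compare two transition strengths $0\le t<t'$, with Eq.~(\ref{cond}) valid at $t'$ and all other parameters equal. The case $t=0$ is the diagonal treatment.

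\medskip\noindent
(i) {\it At fixed $S$ and any $\rho_Y>0$, the chemical potential $\mu_Y^*$ is strictly lower at $t'$ than at $t$.}

\smallskip
The norm $\|K\|$ grows with $t$. Wherever $Q>0$ at either strength, $M$ thus exceeds the left side of Eq.~(\ref{cond}), and so $\Gamma>0$. Then $\lambda_{\tau,+}$ increases strictly with $t$, as does $\lambda_{\tau,+}+\lambda_{\tau,-}=X+Z+2t^2$. Sector $\tau$ contributes $\max(0,\lambda_{\tau,+},\lambda_{\tau,+}+\lambda_{\tau,-})$ to $Q$. Therefore $Q(M;t')\ge Q(M;t)$, with strict inequality wherever $Q(M;t')>0$. By Eq.~(\ref{exact}), the same holds for $\rho_Y(\mu)$. Inverting this increasing function proves (i).

Since $\varepsilon_Y=\int_0^{\rho_Y}\mu_Y^*\,d\rho_Y$, the energy gain
\begin{equation}
G(\rho_Y,S)=\varepsilon_Y(\rho_Y,S;t)-\varepsilon_Y(\rho_Y,S;t')
\end{equation}
vanishes at $\rho_Y=0$ and increases strictly with $\rho_Y$. The next three statements use this property. In the first two, all mean fields and populations readjust, and first-order transitions are allowed.

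\medskip\noindent
(ii) {\it If every ground state at density $\rho$ contains hyperons at $t$, the same is true at $t'$. If some ground state contains $Y$ at $t$, every ground state does at $t'$.}

\smallskip
Let $\varepsilon_0$ be the ground state energy, and let $\varepsilon_N$ be the minimum without hyperons, which is independent of $t$. Since $G\ge0$, we have $\varepsilon_0(t')\le\varepsilon_0(t)$. Thus $\varepsilon_0(t)<\varepsilon_N$ implies $\varepsilon_0(t')<\varepsilon_N$. If a ground state at $t$ has $\rho_Y>0$, then $\varepsilon_0(t')<\varepsilon_0(t)$. No state with $\rho_Y=0$ reaches this value, because its energy does not depend on $t$.

\medskip\noindent
(iii) {\it Add a repulsion $u$ per unit of strangeness to the hyperon potentials, and let $\rho_s(u,t)$ be the total strangeness density of the ground state, counted as positive. At every $\rho$,}
\begin{equation}
\int_0^\infty\left[\rho_s(u,t')-\rho_s(u,t)\right]du=\varepsilon_0(t)-\varepsilon_0(t')\ \ge0 .
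\end{equation}

The minimum of $\varepsilon+u\rho_s$ is concave in $u$ and has slope $\rho_s(u,t)$ almost everywhere. As $u\to\infty$, $\rho_s=O(1/u)$, so the minimum tends to $\varepsilon_N$. Hence $\int_0^\infty\rho_s\,du=\varepsilon_N-\varepsilon_0(t)$, and subtraction gives (iii).

\medskip\noindent
(iv) {\it At fixed $\rho$ and $S$, the equilibrium $\rho_Y$ does not decrease from $t$ to $t'$. When $S$ also readjusts, $d\rho_Y/dt^2>0$ at every smooth nondegenerate minimum with $\rho_Y>0$ that satisfies Eq.~(\ref{local}) below.}

\smallskip
Let primes denote the minimizer at $t'$. Adding the two inequalities which state that each minimizer is at least as good as the other gives $G(\rho_Y',S')\ge G(\rho_Y,S)$. For $S'=S$ this implies $\rho_Y'\ge\rho_Y$.

For the second part, use $S$ and the independent nonzero densities, including $\rho_Y$, as coordinates. Let $h$ be the Hessian of $\varepsilon$ and $g=h^{-1}$. Put $\gamma=-\partial\varepsilon_Y/\partial t^2$. The proof of (i) gives $\gamma_\rho\equiv\partial\gamma/\partial\rho_Y>0$. Differentiating the equilibrium conditions yields
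\[
\frac{d\rho_Y}{dt^2}=g_{YY}\gamma_\rho+g_{YS}\gamma_S,\qquad \gamma_S\equiv\frac{\partial\gamma}{\partial S}.
\]
Positive definiteness gives $g_{YS}^2\le g_{YY}g_{SS}$ and $g_{YY}\ge1/h_{YY}$. The derivative is therefore positive if
\begin{equation}
g_{SS}\,h_{YY}\,(\gamma_S/\gamma_\rho)^2<1 .
\label{local}
\end{equation}
Near the edge, $\varepsilon_Y=M_0\rho_Y+O(\rho_Y^{5/3})$, so $\gamma_S=O(\rho_Y)$ and $h_{YY}=O(\rho_Y^{-1/3})$. Equation~(\ref{local}) thus always holds just above a continuous threshold in strictly stable matter.

\medskip
These proofs use no property of the other terms in Eq.~(\ref{eps}) beyond their continuity and their independence of $t$, together with smoothness in the last step. They therefore also cover nonlinear vector self-interactions.

The transition moment cannot be dropped in weak fields either. Let $m_\Lambda^*<\mu<m_\Sigma^*$ and $k^2=\mu^2-m_\Lambda^{*2}$. To second order in $B$, Eq.~(\ref{lambda}) gives
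\[
\lambda_{\tau,+}=X+t^2\,\frac{4M^2+2m_\Lambda^*\Delta}{\Delta(2m_\Lambda^*+\Delta)} .
\]
In Eq.~(\ref{exact}) the term $X$ adds $(\kappa_\Lambda B\mu)^2/(2\pi^2k)$ to the free density, as follows by expanding Eq.~(\ref{neutral}). The $t^2$ term is an elementary integral. Dividing by the density of states $\mu k/\pi^2$, we obtain the shift at fixed $\rho_Y$ and $S$,
\begin{equation}
\delta\mu_Y^*=-\frac{\mu(\kappa_\Lambda B)^2}{2k^2}
-\frac{t^2}{\Delta}\,\frac{2\mu^2-\frac23k^2+m_\Lambda^*\Delta}{\mu\,(2m_\Lambda^*+\Delta)}+O(B^4).
\label{weak}
\end{equation}
The diagonal treatment keeps only the first (Pauli) term. The second is of Van Vleck type, and its last factor exceeds one when $\Delta\le2m_\Lambda^*/3$. The ratio of the second term to the first is then at least $13.9\,k^2/(\mu\Delta)$. For $m_\Lambda^*=800$ MeV, $\Delta=180$ MeV and $k=300$ MeV, the omitted term is eight times the retained one. It is nevertheless small in absolute terms, about $0.15$ MeV at $10^{18}$ G.

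The AMM also lower the nucleon energies, so the comparison with matter {\it without} AMM requires a self-consistent solution. We use Set 2 of Ref.~\cite{set2}, as in Ref.~\cite{ccb}:
\begin{gather*}
(C_\sigma,C_\omega,C_\rho)=(11.79,\,7.149,\,4.411)\ {\rm fm}^2,\quad bm_N=0.01402\ {\rm fm}^{-1},\\
c=-0.00107,\qquad \chi_{\sigma(\Lambda,\Sigma,\Xi)}=(0.6106,\,0.4046,\,0.3195),\\
\chi_{\omega(\Lambda,\Sigma,\Xi)}=(\tfrac23,\tfrac23,\tfrac13),\qquad\chi_{\rho b}=1 .
\end{gather*}
The masses of $N,\Lambda,\Sigma,\Xi$ are 939, 1116, 1193 and 1318 MeV, and we neglect $m_e$. At $10^{19}$ G, $\mu_NB=0.15963$ fm$^{-1}$ and $eB/2\pi^2=0.076907$ fm$^{-2}$.

At a continuous threshold the matter is still nucleonic. With the charged particles in the lowest Landau level, neutrality gives $\mu_e=(k_p^2+m_\mu^2)/2k_p$. The three unknowns $S$, $\mu_n^*$ and $k_p$ then obey Eq.~(\ref{scalar}) and
\begin{equation}
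\mu_n^*-\mu_p^*-\mu_e=\tfrac12C_\rho(\rho_p-\rho_n),\qquad
\mu_n^*-\tfrac12R+\tfrac13C_\omega\rho=m_\Lambda^*-D .
\label{thr}
\end{equation}
All the functions involved are elementary. The solutions in Table~\ref{t1} were found by hand, by Newton iteration, and can be checked by substitution to $10^{-3}$ in fm units. In every row the higher Landau levels are empty, and the other hyperons are more than 25 MeV from their thresholds.

\begin{table}[ht]
\centering
\begin{tabular}{clcccccc}
\hline
$B$ ($10^{19}$ G)&AMM&$S$&$\mu_n^*$&$k_p$&$\rho_n$&$\rho_p$&$\rho_{\rm th}$\\
\hline
1.0&none&2.7967&2.8239&1.3982&0.2830&0.1075&0.391\\
&diagonal&2.7148&2.8206&1.4996&0.2675&0.1153&0.383\\
&complete&2.6594&2.8405&1.4621&0.2566&0.1124&0.369\\
\hline
2.0&none&3.1294&2.5742&1.2105&0.2674&0.1862&0.454\\
&diagonal&2.9690&2.5052&1.3516&0.2515&0.2079&0.459\\
&complete&2.8483&2.5155&1.2627&0.2258&0.1942&0.420\\
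\hline
3.3&none&3.4148&2.3667&1.0258&0.2497&0.2603&0.510\\
&diagonal&3.1480&2.1276&1.1652&0.2599&0.2957&0.556\\
&complete&3.0058&2.0641&1.0273&0.2141&0.2607&0.475\\
\hline
\end{tabular}
\caption{Hyperon threshold $\rho_{\rm th}$. Densities are in fm$^{-3}$, and $S$, $\mu_n^*$, $k_p$ in fm$^{-1}$. The diagonal rows are unchanged if $\kappa_{\Sigma^0}=1.61\,\mu_N$ is used.}
\label{t1}
\end{table}

At the two higher fields the diagonal moments delay the threshold, in line with the suppression found in Ref.~\cite{bpl2}. The complete moments advance it at all three fields.

The reversal at $3.3\times10^{19}$ G does not depend on the precise value of the poorly known $\Sigma$ coupling. Take $\rho=0.5101$ fm$^{-3}$, the threshold without AMM. Nucleonic matter with AMM has there $(S,\mu_n^*,k_p)=(3.0748,\,2.0876,\,1.0891)$ fm$^{-1}$. By Eq.~(\ref{thr}), it is unstable to the formation of $Y$ if $D>0.522$ fm$^{-1}$. The diagonal value is $0.321$ fm$^{-1}$, while Eq.~(\ref{depth}) gives $0.674$ fm$^{-1}$. Moreover, $D$ decreases with $\Delta$ and is still $0.549$ fm$^{-1}$ at $\chi_{\sigma\Sigma}=0$. The reversal therefore holds for all $0\le\chi_{\sigma\Sigma}\le0.5$, which corresponds to $\Sigma$ potentials at saturation from about $3$ to $144$ MeV. With Set 2 it holds for any $|\kappa_T|$ between $1.2\,\mu_N$ and the measured value.

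Table~\ref{t2} gives the composition at the density where the diagonal treatment produces its first hyperon. It was obtained in the same way from Eqs.~(\ref{beta}) and (\ref{scalar}). In the complete case $\mu_Y^*=3.300$ fm$^{-1}$ lies between the edges $M_0=3.056$ and $3.369$ fm$^{-1}$, so only one branch is occupied. On it, $\lambda_{-1,+}/(M^2-M_0^2)$ stays between 1.24 and 1.26. Equation~(\ref{exact}) then gives $\rho_Y\simeq1.25\,(\mu_Y^{*2}-M_0^2)^{3/2}/6\pi^2$ and $\partial P_Y/\partial S\simeq0.56\,\rho_Y$.

\begin{table}[ht]
\centering
\begin{tabular}{lccccccc}
\hline
AMM&$S$&$\mu_n^*$&$k_p$&$\rho_Y/\rho$&$\rho_{\Xi^-}/\rho$&$\rho_p/\rho$&$\rho_e/\rho$\\
\hline
none&3.524&2.314&1.077&0.032&0.020&0.492&0.299\\
diagonal&3.148&2.128&1.165&0&0&0.532&0.322\\
complete&3.157&2.055&1.099&0.073&0&0.502&0.311\\
\hline
\end{tabular}
\caption{Composition at $\rho=0.5556$ fm$^{-3}$ and $B=3.3\times10^{19}$ G. Units are as in Table~\ref{t1}.}
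\label{t2}
\end{table}

With the complete moments, 7\% of the baryons are hyperons at a density where the diagonal treatment has none. The rise of the proton and electron fractions reported in Ref.~\cite{ccb} survives, but about three quarters of the proton excess and half of the electron excess disappear. Both changes affect the input to nucleon and hyperon direct Urca rates, which we have not calculated.

The AMM also delay the $\Xi^-$, and in Table~\ref{t2} the total strangeness is nearly the same in the first and last rows. We therefore do not claim that the AMM increase the total strangeness at every density. Statements (i)--(iv) compare the complete and diagonal treatments, and the comparison with no AMM is established only at the points given. As in the works we compare with, the moments keep their vacuum values, and the Dirac sea, other magnetic polarizabilities and mixing with the decuplet are left out. The last two also enter at order $B^2$ and need not be small next to Eq.~(\ref{weak}). Finally, the tabulated fields exceed the $(1$--$3)\times10^{18}$ G estimated for stable stars~\cite{bpl2}, whereas Eq.~(\ref{exact}) and statements (i)--(iv) apply in that range as well.

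\end{document}
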